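\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{lem}{Lemma}
\newtheorem{stat}{Statement}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{center}
{\large\bf Central shadowing without invariant manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\textbf{Abstract.} Kryzhevich and Tikhomirov showed that dynamically
coherent partially hyperbolic diffeomorphisms have the Lipschitz central
shadowing property. We give a short proof that uses neither stable and
unstable manifolds nor local product structure. Its unknowns are the paths
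along which the jumps are made, and one application of the
Tikhonov--Schauder theorem finds all of them. Without dynamical coherence,
the same proof gives shadowing with jumps along short paths tangent to the
central bundle.

\section{Introduction}

The shadowing lemma of Anosov and Bowen says that near a hyperbolic set
every sufficiently accurate pseudotrajectory stays close to an exact
trajectory (see \cite{Bowen}, \cite{Pilyugin}). For partially hyperbolic
diffeomorphisms this is false in general \cite{BDT}. Kryzhevich and
Tikhomirov \cite{KT} proved a substitute: under dynamical coherence, a
pseudotrajectory is shadowed, with a linear estimate, by one that jumps only
along central leaves.

The known proofs are geometric. In \cite{KT} two fixed point problems are
solved, one on strong stable leaves and one on strong unstable leaves, and
the solutions are merged by means of the local product structure. Another
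approach follows Bowen: one intersects local leaves successively along a
finite piece of the pseudotrajectory, first forward and then backward, and
passes to a limit. This is carried out by Hu, Zhou and Zhu \cite{HZZ2}; see
also \cite{BB} and \cite[Section 2.5]{Cro} for related settings. An earlier
form of the theorem is due to Hirsch, Pugh and Shub \cite[7A.2]{HPS}, and
Carrasco \cite[Theorem 2.1]{Car} notes that their argument gives the linear
estimate. These proofs rest on the strong stable manifold theorem and on
uniform control of intersections of invariant leaves.

The work closest to ours is the analytic proof of quasi-shadowing in
\cite{HZZ1}, which uses the contraction principle. There a jump is a
translation by a central vector in a chart. It can be made to follow a
central leaf when the central foliation is $C^1$, and it is remarked in
\cite{HZZ2} that the method seems ineffective without such smoothness.

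We show that an analytic proof works in general if one solves for the whole
path of each jump. Tangency to the central bundle is then an integral
equation with continuous coefficients, which can be solved together with the
shadowing equation. The proof comes down to one explicit map and one
estimate (Lemma~\ref{lem1}). No invariant manifold is constructed, no leaves
are intersected, and there are no one-sided or finite solutions to put
together.

The idea of spending each jump on cancelling the central coordinate comes
from \cite{HZZ1}, and the use of the Tikhonov--Schauder theorem on an
infinite product comes from \cite{KT}. The integral equation is treated as
in the textbook proof of Peano's theorem via Schauder's theorem. Passing to
a power and embedding the manifold in a Euclidean space are standard
devices.

\section{Definitions and the main result}

Let $M$ be a closed smooth Riemannian manifold with distance $\dist$, and
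let $f$ be a $C^1$ diffeomorphism of $M$. We work in the setting of
\cite{KT}.

\begin{defin}
We call $f$ \emph{partially hyperbolic} if for some $m\ge1$ there is a
continuous $Df^m$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ such that
$$
|Df^mv^s|<1<|Df^mv^u|,\qquad |Df^mv^s|<|Df^mv^c|<|Df^mv^u|
$$
for all $x\in M$ and all unit vectors $v^\tau\in E^\tau(x)$,
$\tau\in\{s,c,u\}$.
\end{defin}

We need only the following consequence of the first pair of inequalities and
compactness. It holds in every Riemannian metric:
\begin{equation}\label{hyp}
\sup_M\|Df^{jm}|_{E^s}\|\to0,\qquad
\sup_M\|Df^{-jm}|_{E^u}\|\to0\qquad (j\to+\infty).
\end{equation}

\begin{defin}
A distribution is \emph{uniquely integrable} if it is the tangent
distribution of a continuous foliation and every $C^1$ path tangent to it
lies in one leaf. A partially hyperbolic $f$ is \emph{dynamically coherent}
if $E^s\oplus E^c$ and $E^c\oplus E^u$ are uniquely integrable.
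\end{defin}

In that case the components of intersections of leaves of these two
foliations form the central foliation $W^c$. A $C^1$ path tangent to $E^c$
is tangent to both distributions, so it lies in one central leaf. We write
$W^c_\ep(x)$ for the open $\ep$-ball about $x$ in the inner metric of the
leaf $W^c(x)$.

\begin{defin}
A \emph{$d$-pseudotrajectory} is a sequence $\{x_k\}_{k\in\ZZ}$ in $M$ with
$\dist(f(x_k),x_{k+1})\le d$ for all $k$. It is \emph{central} if
$f(x_k)\in W^c_d(x_{k+1})$ for all $k$.
\end{defin}

\begin{thm}[\cite{KT}]\label{thm1}
Every dynamically coherent partially hyperbolic $C^1$ diffeomorphism has the
Lipschitz central shadowing property. That is, there are $d_0,\LL>0$ such
that for each $d\in(0,d_0)$ and each $d$-pseudotrajectory $\{x_k\}$ some
central $\LL d$-pseudotrajectory $\{y_k\}$ satisfies
\begin{equation}\label{shad}
\dist(x_k,y_k)\le\LL d,\qquad k\in\ZZ.
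\end{equation}
\end{thm}

We prove a more general assertion, in which no integrability is assumed.

\begin{thm}\label{thm2}
Let $f$ be a partially hyperbolic $C^1$ diffeomorphism. There are
$d_0,\LL>0$ such that for each $d\in(0,d_0)$ and each $d$-pseudotrajectory
$\{x_k\}$ there is a sequence $\{y_k\}$ satisfying \eqref{shad}, in which
every $f(y_{k-1})$ is joined to $y_k$ by a (possibly constant) $C^1$ path
tangent to $E^c$ of length less than $\LL d$.
\end{thm}

If $f$ is dynamically coherent, these paths lie in central leaves, and so
$f(y_{k-1})\in W^c_{\LL d}(y_k)$. Thus Theorem~\ref{thm2} contains
Theorem~\ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

Apart from the Arzel\`a--Ascoli theorem, we use two classical facts.

\begin{stat}[Tikhonov--Schauder, \cite{Tych}]\label{st1}
A continuous map of a nonempty compact convex subset of a Hausdorff locally
convex space into itself has a fixed point.
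\end{stat}

\begin{stat}[{see \cite[Chapter 6]{Lee}}]\label{st2}
The manifold $M$ embeds smoothly in some $\RR^N$. There it has an open
neighborhood $U$ and a smooth retraction $\pi:U\to M$ with
$z-\pi(z)\perp T_{\pi(z)}M$ for all $z\in U$. For $x\in M$ the derivative
$D\pi(x)$ is the orthogonal projection onto $T_xM$.
\end{stat}

It is enough to prove the theorem for one power $f^l$. Indeed, let $R\ge1$
be a Lipschitz constant of $f$. Then $\dist(f^j(x_k),x_{k+j})\le lR^ld$ for
$0\le j\le l$, so $\{x_{kl}\}$ is an $lR^ld$-pseudotrajectory of $f^l$.
Take the sequence $\{y_{kl}\}$ that the theorem for $f^l$ provides, and put
$y_{kl+j}=f^j(y_{kl})$ for $0<j<l$. This creates no new jumps, and
$$
\dist(x_{kl+j},y_{kl+j})\le lR^ld+R^l\dist(x_{kl},y_{kl}).
$$

Embed $M$ as in Statement~\ref{st2}. From now on lengths and distances are
Euclidean; by compactness this affects only the constants $d_0$ and $\LL$.
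For $x\in M$ let $P^s(x)$, $P^c(x)$, $P^u(x)$ be the projections associated
with the splitting
$$
\RR^N=\bigl(E^s(x)\oplus(T_xM)^\perp\bigr)\oplus E^c(x)\oplus E^u(x),
$$
and extend them to $U$ by $P^\tau(z)=P^\tau(\pi(z))$. They are continuous,
and their norms are bounded by some $K\ge1$. Put $L=20K$.

Let $g=f^l\circ\pi:U\to M$, where $l$ is a multiple of $m$. For $x\in M$
consider the operators on $\RR^N$
$$
A(x)=Dg(x),\qquad B(x)=Df^{-l}(g(x))\,P^u(g(x)).
$$
The operator $A(x)$ equals $Df^l(x)$ on $T_xM$ and vanishes on
$(T_xM)^\perp$. By \eqref{hyp} we can therefore fix $l$ so that
\begin{equation}\label{quarter}
\|A(x)P^s(x)\|\le\tfrac14,\qquad \|B(x)\|\le\tfrac14,\qquad x\in M.
\end{equation}

Now let $x_k\in M$ satisfy $|g(x_k)-x_{k+1}|\le d$ for $k\in\ZZ$. The number
$d$ is assumed small; how small will not depend on $\{x_k\}$. Write
$$
A_k=A(x_k),\quad B_k=B(x_k),\quad P_k=P^u(x_k),\quad Q_k=P^u(g(x_{k-1})).
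$$
Invariance of the splitting gives
\begin{equation}\label{alg}
B_kA_k=P_k,\quad A_kB_k=Q_{k+1},\quad Q_{k+1}A_k=A_kP_k,\quad P_kB_k=B_k,
\end{equation}
and uniform continuity of $P^u$ gives, for small $d$,
\begin{equation}\label{close}
\|Q_k-P_k\|\le\tfrac14.
\end{equation}

Let $X$ be the set of sequences $\gamma=\{\gamma_k\}_{k\in\ZZ}$ of paths
$\gamma_k:[0,1]\to\RR^N$ whose initial points and Lipschitz constants
satisfy
$$
|\gamma_k(0)-x_k|\le Ld,\qquad \Lip\gamma_k\le K^2Ld.
$$
This is a nonempty convex subset of $C([0,1],\RR^N)^{\ZZ}$. It is compact in
the product topology, since each factor is compact by the Arzel\`a--Ascoli
theorem. For $\gamma\in X$ we have
\begin{equation}\label{near}
|\gamma_k(t)-x_k|\le2K^2Ld,\qquad t\in[0,1],
\end{equation}
so for small $d$ all the paths lie in a fixed compact neighborhood of $M$
in~$U$.

Given $\gamma\in X$, put $v_k=\gamma_k(0)-x_k$ and
$v_k^\tau=P^\tau(x_k)v_k$, and define
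\begin{align}
\sigma_k(t)&=\gamma_k(0)-\int_0^tP^c(\gamma_k(\theta))\,v_k^c\,d\theta,
\label{sigma}\\
e_k&=\gamma_k(0)-g(\sigma_{k-1}(1)),\label{gap}\\
H(\gamma)_k(t)&=\sigma_k(t)+B_ke_{k+1}-(\Id-Q_k)e_k.\label{H}
\end{align}
The path $\sigma_k$ is designed to cancel the central part of $v_k$. The
vector $e_k$ is the gap between the start of this path and the image of the
end of the previous one. The map $H$ corrects the unstable part of the gap
by translating the earlier path, and the rest by translating the later one.

Note that $\sigma_k(0)=\gamma_k(0)$ and $|\sigma_k'|\le K^2Ld$. Hence
$\{\sigma_k\}\in X$, and in particular $g(\sigma_k(1))$ is defined. The map
$H$ is continuous, because $H(\gamma)_k$ is a continuous function of
$\gamma_{k-1}$, $\gamma_k$, $\gamma_{k+1}$.

\begin{lem}\label{lem1}
If $d$ is small enough, then $H(X)\subset X$.
\end{lem}

\begin{proof}
The path $H(\gamma)_k$ is a translate of $\sigma_k$, so only its initial
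point needs to be estimated. The maps $P^c$ and $Dg$ are uniformly
continuous near $M$. Hence \eqref{near} and \eqref{sigma} give
\begin{align*}
\sigma_k(1)&=x_k+v_k-v_k^c+o(d)=x_k+v_k^s+v_k^u+o(d),\\
g(\sigma_k(1))&=g(x_k)+A_k(v_k^s+v_k^u)+o(d)
\end{align*}
as $d\to0$, uniformly in $k$, $\gamma$ and the pseudotrajectory. Since
$|g(x_k)-x_{k+1}|\le d$, for small $d$ we get
\begin{equation}\label{lin}
e_{k+1}=v_{k+1}-A_k(v_k^s+v_k^u)+r_{k+1},\qquad |r_{k+1}|\le2d.
\end{equation}
By \eqref{alg},
\begin{align*}
B_ke_{k+1}&=B_k(v_{k+1}+r_{k+1})-P_kv_k,\\
(\Id-Q_k)e_k&=(\Id-Q_k)(v_k+r_k)-A_{k-1}v_{k-1}^s.
\end{align*}
Substituting in \eqref{H}, we obtain
\begin{multline*}
H(\gamma)_k(0)-x_k=A_{k-1}v_{k-1}^s+B_kv_{k+1}+(Q_k-P_k)v_k\\
+B_kr_{k+1}-(\Id-Q_k)r_k.
\end{multline*}
By \eqref{quarter} and \eqref{close}, each of the first three terms has norm
at most $Ld/4$. The last two together have norm at most
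$d/2+2(1+K)d\le5Kd=Ld/4$.
\end{proof}

By Statement~\ref{st1}, the map $H$ has a fixed point $\gamma\in X$. Setting
$t=0$ in \eqref{H} shows that
$$
a_k:=B_ke_{k+1}=(\Id-Q_k)e_k,
$$
and hence that $\gamma_k=\sigma_k$. The first expression for $a_k$ gives
$P_ka_k=a_k$, and the second gives $Q_ka_k=0$. So $|a_k|\le|a_k|/4$ by
\eqref{close}, that is, $a_k=0$ for all $k$. Therefore
$$
e_k=(\Id-Q_k)e_k+A_{k-1}B_{k-1}e_k=a_k+A_{k-1}a_{k-1}=0.
$$

Put $y_k=\gamma_k(1)$. By \eqref{sigma} and \eqref{gap}, the path $\gamma_k$
is $C^1$ and
$$
\gamma_k(0)=g(y_{k-1})\in M,\qquad
\gamma_k'(t)=-P^c(\gamma_k(t))\,v_k^c\in E^c(\pi(\gamma_k(t))).
$$
This path stays in $M$. Indeed, $n=\gamma_k-\pi\circ\gamma_k$ is normal to
$M$ at $\pi\circ\gamma_k$, whereas $n'$ is tangent to $M$ at the same point.
Thus $|n|^2$ is constant, and $n(0)=0$.

We conclude that $\gamma_k$ is a path in $M$, tangent to $E^c$, from
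$f^l(y_{k-1})$ to $y_k$. Its length is at most $K^2Ld$, and
$|x_k-y_k|\le2K^2Ld$ by \eqref{near}. This proves Theorem~\ref{thm2} for
$f^l$, hence for $f$, and with it Theorem~\ref{thm1}. \hfill$\square$

\begin{rem}
For small $d$ we have $|\gamma_k'+v_k^c|\le|v_k^c|/2$, so each path
$\gamma_k$ is either constant or a regular embedded arc. As in \cite{KT},
the argument gives no uniqueness of $\{y_k\}$.
\end{rem}

\begin{rem}
Some authors require only a continuous foliation $W^c$ with $C^1$ leaves
tangent to $E^c$, without unique integrability. One change in the proof
covers this case as well. For $p\in M$ near $x_k$, a piece of $W^c(p)$ of
uniform size is a graph over $E^c(x_k)$. It depends continuously on $p$, and
its slope is $o(1)$ within distance $O(d)$ of $x_k$. Take
$p=\pi(\gamma_k(0))$, let $y_k$ be the point of the graph with
$P^c(x_k)(y_k-x_k)=0$, and replace $\sigma_{k-1}(1)$ by $y_{k-1}$ in
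\eqref{gap}. Then $y_k=x_k+D\pi(x_k)(v_k^s+v_k^u)+o(d)$, so \eqref{lin},
Lemma~\ref{lem1} and the proof that $e_k=0$ remain valid. At a fixed point,
$f^l(y_{k-1})=\gamma_k(0)$ is joined to $y_k$ inside the graph by a path of
length $O(d)$.
\end{rem}

\end{document}
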